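# SMALL EIGENVALUES OF METASTABLE REVERSIBLE DIFFUSIONS: A SHORT PROOF OF THE PRECISE ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

We give a short proof of Eckhoff's theorems on the diffusion $dX_t=-\nabla F(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t$ in $\mathbb R^d$. For generic $F$, possibly with degenerate critical points, the generator has one small eigenvalue for each local minimum. Up to exponentially small errors, this eigenvalue is the inverse of a mean transition time, its eigenfunction is an equilibrium potential, and the transition time is exponentially distributed. The proof applies the semigroup to the indicator functions of the wells for a suitable intermediate time. A Poincaré inequality shows that the resulting functions almost lie in the low spectral subspace, and contractivity in $L^1$ shows that they have hardly changed.

## Contents

1. Introduction
2. A priori estimates
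3. The semigroup at an intermediate time
4. Small eigenvalues
5. Distribution of metastable transition times

**1. Introduction.** This paper concerns the spectrum near zero of

$$L\equiv-\varepsilon\Delta+\nabla F\cdot\nabla\quad\text{on }L^2(\mu),\qquad \mu(dz)\equiv e^{-F(z)/\varepsilon}\,dz,\tag{1.1}$$

and the times that the diffusion

$$dX_t=-\nabla F(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t\tag{1.2}$$

needs to pass between local minima of $F:\mathbb R^d\to\mathbb R$. Eckhoff [8] expressed both through capacities, with relative errors exponentially small in $1/\varepsilon$. Our aim is a simple proof of his results with the same error bounds.

The closest earlier work is [8] itself and that of Bovier, Gayrard and Klein [5]; see also the monograph [6]. Both build on [3, 4] and locate the eigenvalues through a capacity matrix depending on the spectral parameter. This requires pointwise bounds on Green functions and equilibrium potentials, and control of the sign of eigenfunctions near the minima. The proof in [8] also uses the boundary Harnack principle, Agmon estimates and a renewal argument. Other methods give results of a different kind. Semiclassical analysis yields full expansions for smooth Morse functions [11, 16]. Functional inequalities yield the leading asymptotics of the spectral gap [15, 18]. For a single well, exponentially small errors are obtained in [13] with the help of large deviations. Leading asymptotics of transition times between singular wells are derived in [19].

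Our argument rests on a choice of time. We take $s$ larger, by a power of $1/\varepsilon$, than the relaxation time inside a well $A$, and consider $e^{-sL}1_A$. The high spectral component of this function is smaller than any exponential. Every crude loss of size $e^{C/\varepsilon}$ is therefore harmless, including those caused by the unbounded state space. At the same time the function takes values in $[0,1]$, and its $L^1$-distance from $1_A$ is controlled by $s$ times the flux out of $A$. This is already the sharp error, whereas the $L^2$-distance would give its square root.

Several ingredients are borrowed. Almost invariant sets of symmetric Markov semigroups were related to small eigenvalues by Davies [7]. Lemma 2.2 is a version of the path argument of Holley, Kusuoka and Stroock [12]. Variational bounds on the exponential order of all small eigenvalues go back to [14, 17]. The ordering of minima by depth, the use of ultrametricity and the capacity inequality (2.7) come from the potential theoretic approach [3, 4, 8]. Deducing an exponential law from a separation of spectral scales is classical; see, for example, [2]. Our contribution is to obtain the sharp statements directly from these rough inputs. We quote only the textbook facts listed in Section 2.2.

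We work throughout under the following hypothesis. Put

$$\mathcal E(u,v)\equiv\varepsilon\int\nabla u\cdot\nabla v\,d\mu,\qquad\mathcal E(u)\equiv\mathcal E(u,u),\tag{1.3}$$

and let $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\mu$.

ASSUMPTION 1.1. The function $F\in W^{2,\infty}_{\rm loc}(\mathbb R^d)$ has compact sublevel sets and a finite set $\mathcal M$ of local minima. There are $c,\delta>0$ and $C_1$ such that $|\nabla F|\ge c$ on $\{F>C_1\}$ and, for small $\varepsilon$, $\mathcal E(u)\ge\delta\varepsilon\|u\|_2^2$ for all $u\in W_0^{1,2}(\{F>C_1\},\mu)$.

This is Assumption 1.2 of [8] with $\delta$ weakened to $\delta\varepsilon$. Compactness of the sublevel sets and finiteness of $\mathcal M$ are implicit there. We normalize $\min F=0$ and set $K\equiv\{F\le C_1\}$. We also fix a domain $\Omega\supset\{F<C_1\}$ with locally $\mathcal C^{2,\alpha}$ boundary. The main case is $\Omega=\mathbb R^d$.

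Let $B_y$ be the closed ball of radius $\varepsilon/4$ around $y$, and let $B_I\equiv\bigcup_{y\in I}B_y$ for $I\subset\mathcal M$. Denote by $L^I$ the Dirichlet realization of $L$ in $\Omega\setminus B_I$, by $\lambda^I$ the bottom of its spectrum, and by $\tau_I$ the hitting time of $B_I\cup\Omega^c$. For $x\in\mathcal M\setminus I$ the equilibrium potential and the capacity are

$$h_{x,I}(z)\equiv\mathbb P_z[X_{\tau_{I\cup x}}\in B_x],\qquad\operatorname{cap}(x,I)\equiv\mathcal E(h_{x,I}).\tag{1.4}$$

The communication height $\hat F(z,y)$ is the infimum of $\max F$ over paths from $z$ to $y$. Set $\hat F(z,I)\equiv\min_{y\in I}\hat F(z,y)$, with $\hat F(z,\varnothing)\equiv C_1$, and define

$$A_{x,I}\equiv\{z\mid\hat F(z,x)<\hat F(z,I)\},\qquad T_{x,I}\equiv\frac{\mu(A_{x,I})}{\operatorname{cap}(x,I)},\tag{1.5}$$

$$D(I)\equiv\max_{y\in\mathcal M}\big(\hat F(y,I)-F(y)\big).\tag{1.6}$$

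All statements are for sufficiently small $\varepsilon$. We write $a\lesssim b$ if $a\le C\varepsilon^{-N}b$ with $N\equiv N(d)$ and $C\equiv C(d,F)$. We write $a=\mathcal O^*(b)$ if $|a|\lesssim b$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

The first theorem treats principal eigenvalues and needs no genericity.

THEOREM 1.2. *Let $I\subset\mathcal M$ and $x\in\mathcal M\setminus I$ satisfy $B_I\cup\Omega^c\neq\varnothing$ and $D(I\cup x)<D(I)$. Put $\eta\equiv e^{-(D(I)-D(I\cup x))/\varepsilon}$. Then*

$$\mathbb E_x[\tau_I]=\frac{1+\mathcal O^*(\eta)}{\lambda^I}=(1+\mathcal O^*(\eta))\,T_{x,I},\tag{1.7}$$

*and, uniformly in $t\ge0$,*

$$\mathbb P_x[\tau_I>t]=(1+\mathcal O^*(\eta))\,e^{-\lambda^It}.\tag{1.8}$$

Let $\mathcal M(x)\equiv\{y\in\mathcal M\mid F(y)<F(x)\}$, and call $\hat F(x,\mathcal M(x))-F(x)$ the *depth* of $x$. List the minima as $x_1,\dots,x_n$, with depths $D_1\ge\dots\ge D_n$. Put $D_{n+1}\equiv0$, $\mathcal M_k\equiv\{x_1,\dots,x_k\}$ and

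$$\rho\equiv\min_{j\ne k}\min\{|F(x_j)-F(x_k)|,\,|D_j-D_k|\},\qquad\eta_k\equiv e^{-(D_k-D_{k+1})/\varepsilon}.\tag{1.9}$$

Thus $\eta_k\le e^{-\rho/\varepsilon}$ for $k<n$. The main result is the following.

THEOREM 1.3. *Suppose that $\rho>0$. The spectrum of $L^\varnothing$ in $[0,\varepsilon^{3d})$ consists of $n$ simple, exponentially small eigenvalues $\lambda_1<\dots<\lambda_n$. Fix $k$, write $x\equiv x_k$, $I\equiv\mathcal M_{k-1}$, $J\equiv\mathcal M_k$, and put*

$$\beta_y\equiv e^{-(\hat F(y,x)-F(y)-D_k)/\varepsilon},\qquad y\in I.$$

*Then $\beta_y\le e^{-\rho/\varepsilon}$ and*

$$\lambda_k=\Big(1+\mathcal O^*\big(\max_{y\in I}\beta_y\big)\Big)\lambda^I.\tag{1.10}$$

*There is a corresponding eigenfunction with $\phi_k(x)=1$ such that, uniformly on $K$,*

$$\phi_k=(1+\mathcal O^*(\eta_k))\,h_{x,I}+\sum_{y\in I}\mathcal O^*(\beta_y)\,h_{y,J\setminus y}+\mathcal O(e^{-1/\varepsilon^2}).\tag{1.11}$$

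If $\Omega=\mathbb R^d$, the equilibrium potentials in (1.11) sum to one, so the last term can be omitted. Finally, we consider the metastable transition time $\tau(x)\equiv\tau_{\mathcal M(x)}$.

THEOREM 1.4. *Suppose that $\rho>0$, and that $k\ge2$ or $\Omega\neq\mathbb R^d$. Put $x\equiv x_k$ and $\kappa\equiv\eta_k+e^{-\rho/\varepsilon}$. Uniformly in $T\ge0$,*

$$\lambda_k\,\mathbb E_x[\tau(x)]=1+\mathcal O^*(\kappa),\qquad\mathbb P_x\big[\tau(x)>T\,\mathbb E_x[\tau(x)]\big]=e^{-T}+\mathcal O^*(\kappa).\tag{1.12}$$

*If $\mathcal M_{k-1}\subset\mathcal M(x)$, then moreover $\lambda_k=(1+\mathcal O^*(e^{-\rho/\varepsilon}))\lambda^{\mathcal M(x)}$ and*

$$\mathbb P_x\big[\tau(x)>T\,\mathbb E_x[\tau(x)]\big]=(1+\mathcal O^*(\eta_k))\,e^{-(1+\mathcal O^*(\eta_k))T}.\tag{1.13}$$

These statements contain Theorems 1.3–1.5 of [8], together with the finer error terms of its Theorems 4.6 and 5.2. The balls need not be displaced from the minima, and no integrability condition on $\nabla F$ is needed. Two corrections to the introductory statements of [8] are understood, both consistent with its detailed theorems. One is a sign in the hypothesis of its Theorem 1.3. The other is the error $\eta_n$ at the shallowest minimum, which cannot be dropped. The comparison is carried out in Section 5.2.

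Section 2 proves two rough estimates on wells, and Section 3 introduces the intermediate time. Section 4 treats the eigenvalues and eigenfunctions, and Section 5 the transition times.

**2. A priori estimates.**

2.1. *The landscape.* As long as the flow of $-\nabla F$ stays in $\{F>C_1\}$, it lowers $F$ by at least $c$ per unit length and $c^2$ per unit time. Hence $F\ge C_1+c\operatorname{dist}(\cdot,K)$ outside $K$, and

$$\mu(K^c)\le Ce^{-C_1/\varepsilon},\qquad\mu(\mathbb R^d)\le C.\tag{2.1}$$

Since there are finitely many local minima, they are strict. They therefore lie in $\{F<C_1\}$ and have positive depth. Pushing a path from $z$ to $y$ down by the flow, and adjoining the trajectory of $z$, gives

$$F(z)\le\hat F(z,y)\le\max\{F(z),C_1\},\qquad y\in\mathcal M.\tag{2.2}$$

Concatenating paths gives the ultrametric inequality

$$\hat F(z,y)\le\max\{\hat F(z,w),\hat F(w,y)\}.\tag{2.3}$$

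A *well of height* $H\le C_1$ is a connected component $A$ of $\{F<H\}$. The minimum of $F$ over $A$ is attained at a point of $\mathcal M$, and

$$\mu(A)\asymp e^{-\min_AF/\varepsilon}.\tag{2.4}$$

By (2.3), $A_{x,I}$ is the well of height $\hat F(x,I)$ containing $x$, and $\hat F(\cdot,I)$ is constant on it. We apply estimates only to these finitely many wells. We also have

$$\hat F(z,I)-F(z)\le D(I),\qquad z\in\mathbb R^d.\tag{2.5}$$

Indeed, if the left side is positive, then $z$ lies in a well of height $\hat F(z,I)$ on which $\hat F(\cdot,I)$ is constant. Replacing $z$ by a lowest point of that well can only increase the left side.

2.2. *Classical tools.* Let $V_I\equiv W_0^{1,2}(\Omega\setminus B_I,\mu)$ be the form domain of $L^I$. Its elements are extended by zero. We use the version

$$P_t^If(z)\equiv\mathbb E_z[f(X_t);\,t<\tau_I]$$

of $e^{-tL^I}f$, and continuous versions of eigenfunctions. Being symmetric and sub-Markovian, $P_t^I$ is a contraction on $L^1(\mu)$.

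We need two forms of the Dirichlet principle (see [9], Chapters 2 and 4). First, let $J\neq\varnothing$ and let $v\in V_\varnothing$ be continuous on $B_J$. The harmonic extension $Q_Jv(z)\equiv\mathbb E_z[v(X_{\tau_J})]$ satisfies

$$v-Q_Jv\in V_J,\qquad\mathcal E(Q_Jv,u)=0\quad\text{for }u\in V_J.\tag{2.6}$$

Second, $h_{x,I}$ minimizes $\mathcal E$ over $\{v\in V_I\mid v\ge1\text{ on }B_x\}$. Thus $\mathcal E(v,h_{x,I})\ge0$ whenever $v\in V_I$ is nonnegative on $B_x$. Subtracting multiples of $h_{x,I}$, we get

$$\operatorname{cap}(x,I)\inf_{B_x}v\le\mathcal E(v,h_{x,I})\le\operatorname{cap}(x,I)\sup_{B_x}v,\qquad v\in V_I.\tag{2.7}$$

The remaining tools are interior estimates on the balls $U_z\equiv B(z,\varepsilon)$, $z\in K$. Rescaling $U_z$ to the unit ball turns $\varepsilon L$ into $-\Delta+b\cdot\nabla$ with $|b|\le C$, so their constants are uniform in $\varepsilon$. If $Lu=\lambda u$ in $U_y$ with $0\le\lambda\le1$, and $a\in\mathbb R$, the local maximum principle ([10], Theorem 9.20) gives

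$$\sup_{B_y}|u-a|\lesssim e^{F(y)/\varepsilon}\int_{U_y}|u-a|\,d\mu+\lambda|a|.\tag{2.8}$$

If $0\le u\in W^{2,d}_{\rm loc}(U_y)$, the Harnack inequality ([10], Theorems 9.20 and 9.22) gives

$$\sup_{B_y}u\le C\Big(\inf_{B_y}u+\sup_{U_y}|Lu|\Big).\tag{2.9}$$

Finally, $v(t,z)\equiv\mathbb E_z|f(X_t)|$ solves $\partial_tv=-Lv$. The parabolic local bound [1] states that

$$v(1,z)^2\le C\varepsilon^{-d-1}\int_{1-\varepsilon}^1\int_{U_z}v(t,w)^2\,dw\,dt.$$

Since $\|v(t,\cdot)\|_2\le\|f\|_2$ and $|P_1^If|\le v(1,\cdot)$, it follows that

$$\sup_K|P_1^If|\le e^{C/\varepsilon}\|f\|_2.\tag{2.10}$$

2.3. *Two estimates on wells.* The first estimate says that a well loses mass slowly.

LEMMA 2.1. *Let $A$ be a well of height $H$ with $A\cap I=\varnothing$. There is $\chi\in V_I$ with $0\le\chi\le1_A$ and $\chi=1$ on $B_{\mathcal M\cap A}$ such that*

$$\|\chi\|_2^2\ge\mu(A)/2,\qquad\mathcal E(\chi)\lesssim e^{-H/\varepsilon}.\tag{2.11}$$

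*Moreover,*

$$\|P_t^I1_A-1_A\|_1\lesssim t\,e^{-H/\varepsilon},\qquad t\ge1.\tag{2.12}$$

PROOF. Take a smooth $\theta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Put $\chi\equiv1_A\,\theta((H-F)/\varepsilon)$. This function is in $W^{2,\infty}$ and has compact support in $A$. For $y\in\mathcal M$, the oscillation of $F$ on $B_y$ is $\mathcal O(\varepsilon^2)$, so $B_y$ meets the support only if $y\in A$. Hence $\chi$ is in the domain of $L^I$.

Both $1_A-\chi$ and $L\chi$ vanish outside $A\cap\{F\ge H-2\varepsilon\}$, and $|L\chi|\le C/\varepsilon$. Thus

$$\|1_A-\chi\|_1+\|L\chi\|_1\lesssim e^{-H/\varepsilon}.$$

Now (2.11) follows from (2.4) and $\mathcal E(\chi)=\langle\chi,L\chi\rangle$. Since $P_t^I\chi-\chi=-\int_0^tP_r^IL\chi\,dr$, contractivity bounds the left side of (2.12) by $2\|1_A-\chi\|_1+t\|L\chi\|_1$. $\square$

The second estimate says that a function of small energy is nearly constant on a well. Let $\bar u_a$ denote the Lebesgue average of $u$ over $B_a$.

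LEMMA 2.2. *For $y\in\mathcal M$ and $u\in W^{1,2}(\mathbb R^d,\mu)$,*

$$\int|u(z)-\bar u_y|^2e^{-\hat F(z,y)/\varepsilon}\,dz\le C\varepsilon^{1-3d}\,\mathcal E(u).\tag{2.13}$$

PROOF. Put $r\equiv\varepsilon/12$. Choose a maximal subset of $\{F\le C_1+2\}$ that contains $y$ and has mutual distances at least $r$. It has at most $C\varepsilon^{-d}$ points, which we call centers. The open $r$-balls around them cover $\{F\le C_1+2\}$.

Let $a$ be a center, and let $z\in B(a,r)$ satisfy $F(z)\le C_1+1$. Join $y$ to $z$ by a path on which $F\le\hat F(z,y)+\varepsilon$. By (2.2), the $r$-balls cover this path. Among those meeting it we can choose a chain with distinct centers $y=a_0,\dots,a_l=a$ and $|a_i-a_{i+1}|<2r$. On each $B_{a_i}$ we have $F\le\hat F(z,y)+C\varepsilon$, so the Poincaré inequality for a ball gives

$$\int_{B_{a_i}}|u-\bar u_{a_i}|^2\,dw\le C\varepsilon\,e^{\hat F(z,y)/\varepsilon}\mathcal E(u).$$

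Consecutive balls $B_{a_i}$ share a ball of radius $r$. Hence $|\bar u_{a_i}-\bar u_{a_{i+1}}|^2\le C\varepsilon^{1-d}e^{\hat F(z,y)/\varepsilon}\mathcal E(u)$. As $l\le C\varepsilon^{-d}$, we obtain

$$e^{-\hat F(z,y)/\varepsilon}\int_{B_a}|u-\bar u_y|^2\,dw\le C\varepsilon^{1-2d}\mathcal E(u).$$

Take the supremum over $z$ and sum over $a$. This bounds the part of the integral in (2.13) over $\{F\le C_1+1\}$.

For the rest, put $v\equiv u-\bar u_y$ and $\zeta\equiv\min\{1,(F-C_1)^+\}$. Assumption 1.1 gives

$$\delta\varepsilon\|\zeta v\|_2^2\le\mathcal E(\zeta v)\le2\mathcal E(u)+C\varepsilon\int_{\{C_1<F<C_1+1\}}v^2\,d\mu.$$

By (2.2), $\hat F(\cdot,y)=F$ on $\{F>C_1\}$. So the last integral has just been bounded, and $\|\zeta v\|_2^2$ dominates the remaining part of (2.13). $\square$

Let $\varnothing\ne J\subset\mathcal M$. By (2.5), $e^{-F/\varepsilon}\le e^{D(J)/\varepsilon}\sum_{y\in J}e^{-\hat F(\cdot,y)/\varepsilon}$. Summing (2.13) over $J$ therefore gives

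$$\mathcal E(u)\ge\varepsilon^{3d}e^{-D(J)/\varepsilon}\|u\|_2^2\qquad\text{if }\bar u_y=0\text{ for all }y\in J.\tag{2.14}$$

We also obtain the exponential order of the capacities:

$$\operatorname{cap}(x,I)\asymp e^{-\hat F(x,I)/\varepsilon},\qquad I\ne\varnothing.\tag{2.15}$$

The upper bound follows from (2.11) for $A_{x,I}$. For the lower bound, apply (2.13) to $h_{x,I}$, with $y\in I$ minimizing $\hat F(x,y)$, and integrate over $B_x$ only.

**3. The semigroup at an intermediate time.** Fix $I\subset J\subset\mathcal M$ with $J\ne\varnothing$, and put

$$\gamma\equiv\varepsilon^{3d}e^{-D(J)/\varepsilon},\qquad s\equiv\varepsilon^{-3}/\gamma\asymp e^{D(J)/\varepsilon},\qquad\omega\equiv e^{-1/\varepsilon^2}.\tag{3.1}$$

The number $\omega$ is negligible compared with every $e^{-C/\varepsilon}$. Let $\Pi$ be the spectral projection of $L^I$ for the interval $[0,\gamma)$, and write

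$$\|f\|_*\equiv\|f\|_1+\|f\|_2+\sup_K|f|.$$

LEMMA 3.1. *The rank of $\Pi$ is at most $|J\setminus I|$, and*

$$\|P_t^If-\Pi P_t^If\|_*\le\omega\,e^{-\gamma t/2}\|f\|_2,\qquad t\ge s.\tag{3.2}$$

PROOF. A nonzero $u$ in the range of $\Pi$ vanishes on $B_I$ and satisfies $\mathcal E(u)<\gamma\|u\|_2^2$. By (2.14), the map $u\mapsto(\bar u_y)_{y\in J\setminus I}$ is injective on this range.

By (2.1), (2.10) and the spectral theorem, the left side of (3.2) is at most $e^{C/\varepsilon}e^{-\gamma(t-1)}\|f\|_2$. Now use $\gamma\le1$ and $\gamma t\ge\varepsilon^{-3}$. $\square$

As a consequence, an eigenfunction is determined on $K$ by its values on $B_J$, up to a negligible error.

LEMMA 3.2. *If $L^Iu=\lambda u$ and $\lambda s\le1$, then*

$$u(z)=\mathbb E_z\big[e^{\lambda(\tau_J\wedge s)}u(X_{\tau_J})\big]+\mathcal O(\omega\|u\|_*),\qquad z\in K.\tag{3.3}$$

PROOF. Since $P_t^Iu=e^{-\lambda t}u$, the strong Markov property at $\tau_J$ gives

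$$u(z)=e^{\lambda s}P_s^Iu(z)=\mathbb E_z\big[e^{\lambda\tau_J}u(X_{\tau_J});\,\tau_J\le s\big]+e^{\lambda s}P_s^Ju(z).$$

Apply Lemma 3.1 with $J$ in place of $I$, in which case the projection is zero. It yields $|P_s^Ju(z)|\le\omega\|u\|_2$ and $\mathbb P_z[\tau_J>s]=P_s^J1(z)\le C\omega$. As $|u(X_{\tau_J})|\le\sup_K|u|$, the claim follows. $\square$

**4. Small eigenvalues.**

4.1. *Principal eigenvalues.* We first use Section 3 with $J\equiv I\cup x$.

PROPOSITION 4.1. *Suppose that $D(J)<D(I)$. Put $\eta\equiv e^{-(D(I)-D(J))/\varepsilon}$, $A\equiv A_{x,I}$ and $m\equiv\mu(A)$. Then*

$$\min_AF=\hat F(x,I)-D(I),\qquad\lambda^Is\lesssim\eta.\tag{4.1}$$

*The range of $\Pi$ is spanned by an eigenfunction $\psi$ with eigenvalue $\lambda^I$, and*

$$\|\psi-1_A\|_1\lesssim\eta m,\qquad\|\psi\|_2^2=(1+\mathcal O^*(\eta))\,m,\tag{4.2}$$

$$\psi=(1+\mathcal O^*(\eta))\,h_{x,I}+\mathcal O(\omega)\quad\text{on }K,\tag{4.3}$$

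$$\lambda^I=(1+\mathcal O^*(\eta))\operatorname{cap}(x,I)/m.\tag{4.4}$$

PROOF. Let $H\equiv\hat F(x,I)$. A point $y$ attaining the maximum in (1.6) satisfies $\hat F(y,J)<\hat F(y,I)$, so it lies in $A$. Since $\hat F(\cdot,I)=H$ on $A$, this and (2.5) give $\min_AF=H-D(I)$. By (2.4), $se^{-H/\varepsilon}\lesssim\eta m$. The Rayleigh quotient of the function in (2.11) now gives $\lambda^Is\lesssim\eta$. In particular $\lambda^I<\gamma$, so $\Pi$ has rank exactly one.

Define

$$g\equiv P_s^I1_A,\qquad\psi\equiv\Pi g.$$

By (2.12) and (3.2),

$$0\le g\le1,\qquad\|g-1_A\|_1\lesssim\eta m,\qquad\|\psi-g\|_*\le C\omega.$$

These bounds and $\|\psi\|_2^2=\langle\psi,g\rangle$ imply (4.2). They also show that $\|\psi\|_*\le C$ and that $\psi\le1+C\omega$ on $K$.

By (4.2), $\psi\ge1-\mathcal O^*(\eta)$ at some point of $A$. Apply (3.3) at that point. Since $\psi$ vanishes on $B_I\cup\Omega^c$, we find $\sup_{B_x}\psi\ge1-\mathcal O^*(\eta)$. The Harnack inequality (2.9) for $1+C\omega-\psi$, together with $\lambda^I\lesssim\eta$, then yields

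$$\psi=1+\mathcal O^*(\eta)\quad\text{on }B_x.$$

Inserting this into (3.3) proves (4.3). Inserting it into (2.7) gives

$$\lambda^I\langle\psi,h_{x,I}\rangle=\mathcal E(\psi,h_{x,I})=(1+\mathcal O^*(\eta))\operatorname{cap}(x,I).$$

Finally, (4.2) and (4.3) give

$$\langle\psi,h_{x,I}\rangle=\int_Ah_{x,I}\,d\mu+\mathcal O^*(\eta m)=\int_A\psi\,d\mu+\mathcal O^*(\eta m)=(1+\mathcal O^*(\eta))\,m.$$

This proves (4.4). $\square$

4.2. *The low-lying spectrum.* We need one combinatorial fact about the ordering by depth.

LEMMA 4.2. *Suppose that $F$ is injective on $\mathcal M$. Then $D(\mathcal M_k)=D_{k+1}$ for $0\le k\le n$. For $k\ge1$, the heights $H_y\equiv\hat F(y,\mathcal M_k\setminus y)$ satisfy*

$$H_{x_k}-F(x_k)=D_k,\qquad H_y-F(y)\ge D_k+\rho\quad\text{for }y\in\mathcal M_{k-1}.\tag{4.5}$$

PROOF. By (2.2), the global minimum has strictly the largest depth. So it is $x_1$, and $D(\varnothing)=D_1=C_1$. This also proves (4.5) for $k=1$. Clearly $D(\mathcal M)=0$.

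Let $k\ge1$. Every minimum $y\notin\mathcal M_k$ has a lower minimum $y'$ with $\hat F(y,y')\le F(y)+D_{k+1}$. Repeating this step until $\mathcal M_k$ is reached, and using (2.3), we get $D(\mathcal M_k)\le D_{k+1}$.

Now let $i,j\le k$ be distinct. If $x_j$ is lower than $x_i$, then $\hat F(x_i,x_j)-F(x_i)\ge D_i$. Otherwise

$$\hat F(x_i,x_j)-F(x_i)\ge D_j+F(x_j)-F(x_i)\ge D_k+\rho.$$

This proves the inequality in (4.5). For $k\ge2$ it also gives

$$D_k\le H_{x_k}-F(x_k)\le D(\mathcal M_{k-1})\le D_k,$$

which proves the remaining equalities. $\square$

PROOF OF THEOREM 1.3. Fix $k$, and let $x,I,J$ be as in the theorem. We use Section 3 for the pair $\varnothing\subset J$, and write $P_t\equiv P_t^\varnothing$ and $\eta\equiv\eta_k$. For $y\in J$ put $A_y\equiv A_{y,J\setminus y}$ and $m_y\equiv\mu(A_y)$. These wells are disjoint and have heights $H_y$. By (2.4) and Lemma 4.2,

$$m_y\gtrsim e^{-F(y)/\varepsilon},\qquad e^{-H_y/\varepsilon}\lesssim e^{-D_k/\varepsilon}m_y,\qquad se^{-D_k/\varepsilon}\lesssim\eta.\tag{4.6}$$

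*Step 1: Counting.* Let $\lambda_j$ be the $j$th min–max value of $L^\varnothing$. Lemma 2.1 supplies $k$ trial functions with disjoint supports, one in each $A_y$. Together with Lemma 3.1, they give

$$\lambda_k\lesssim e^{-D_k/\varepsilon},\qquad\lambda_{k+1}\ge\gamma=\varepsilon^{3d}e^{-D_{k+1}/\varepsilon}.\tag{4.7}$$

Hence $\lambda_k<\gamma\le\lambda_{k+1}$, and $\Pi$ has rank $k$. As $k$ is arbitrary, the first assertion of the theorem follows. Below we write $\lambda\equiv\lambda_k$ and note that $\lambda s\lesssim\eta$.

*Step 2: A basis.* For $y\in J$ put $u_y\equiv\Pi P_s1_{A_y}$. By (2.12), (3.2) and (4.6), we have $\|u_y-1_{A_y}\|_1\lesssim\eta m_y$. Since the wells are disjoint, the $u_y$ are linearly independent. They thus form a basis of the range of $\Pi$. Write an eigenfunction for $\lambda$ as

$$\phi=\sum_{y\in J}a_yu_y,\qquad\max_{y\in J}|a_y|=1.$$

By (3.2), for $t\in\{s,2s\}$,

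$$\Big\|e^{-\lambda(t-s)}\phi-\sum_{w\in J}a_wP_t1_{A_w}\Big\|_*\le C\omega.\tag{4.8}$$

The sum here is bounded by one in absolute value, so $\|\phi\|_*\le C$.

For distinct $y,w\in J$, the well $A_{w,\{y\}}$ contains $A_w$, is disjoint from $A_y$, and has height $\hat F(y,w)$. Applying (2.12) to it gives

$$\int_{A_y}P_t1_{A_w}\,d\mu\lesssim te^{-\hat F(y,w)/\varepsilon}.$$

Using also (2.12) for $A_y$, we deduce from (4.8) that

$$\int_{A_y}\big(|\phi-a_y|+|e^{-\lambda s}\phi-a_y|\big)\,d\mu\lesssim s\Lambda_y,\tag{4.9}$$

where

$$\Lambda_y\equiv|a_y|e^{-H_y/\varepsilon}+\sum_{w\in J\setminus y}|a_w|e^{-\hat F(y,w)/\varepsilon}.$$

The error $\omega$ has been absorbed because $\Lambda_y\ge e^{-C_1/\varepsilon}$. The integrand in (4.9) is at least $(1-e^{-\lambda s})|a_y|\ge\lambda s|a_y|/2$. Therefore

$$\lambda m_y|a_y|\lesssim\Lambda_y.\tag{4.10}$$

*Step 3: The coefficients.* Suppose that $k\ge2$, and put $b\equiv\max_{y\in I}|a_y|/\beta_y$. By (4.5),

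$$\beta_w\le e^{-\rho/\varepsilon}e^{(H_w-\hat F(w,x))/\varepsilon}\le e^{-\rho/\varepsilon},\qquad w\in I.$$

For distinct $y,w\in I$ we have

$$\hat F(y,w)+\hat F(w,x)\ge H_w+\hat F(y,x),$$

since both terms on the left are at least $H_w$, and by (2.3) one of them is at least $\hat F(y,x)$. These two displays and $|a_x|\le1$ give

$$\Lambda_y\le(1+nbe^{-\rho/\varepsilon})\,e^{-\hat F(y,x)/\varepsilon},\qquad y\in I.$$

On the other hand, (4.7) for $k-1$ and (4.6) give

$$\lambda m_y\gtrsim e^{-(D_k+F(y))/\varepsilon}=e^{-\hat F(y,x)/\varepsilon}/\beta_y.$$

So (4.10) implies $b\lesssim1+be^{-\rho/\varepsilon}$, and hence $b\lesssim1$.

All $a_y$ with $y\in I$ are therefore small. After a change of sign we have, for every $k\geq1$,

$$a_x=1,\quad\Lambda_x\lesssim e^{-H_x/\varepsilon},\qquad|a_y|\lesssim\beta_y,\quad\Lambda_y\lesssim e^{-\hat F(y,x)/\varepsilon}\quad(y\in I).\tag{4.11}$$

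*Step 4: The eigenfunction.* By (2.8) and (4.9),

$$\sup_{B_y}|\phi-a_y|\lesssim se^{F(y)/\varepsilon}\Lambda_y+\lambda|a_y|.$$

With (4.5), (4.6) and (4.11), this gives

$$\phi=1+\mathcal O^*(\eta)\ \text{ on }B_x,\qquad\phi=\mathcal O^*(\beta_y)\ \text{ on }B_y,\quad y\in I.\tag{4.12}$$

Insert these values into (3.3), split the expectation according to the ball that is hit, and divide by $\phi(x)$. The result is (1.11).

*Step 5: The eigenvalue.* For $k=1$ we have $\lambda=\lambda^\varnothing$, so let $k\ge2$. With Section 5 in mind, let $I'$ be either $I$ or $I\cup\mathcal M(x)$. In both cases Lemma 4.2 gives

$$\hat F(x,I')=H_x,\qquad D(I')=D_k,\qquad D(I'\cup x)\le D_{k+1}.\tag{4.13}$$

Thus Proposition 4.1 applies to $x$ and $I'$, with the well $A_x$. Let $\psi$ be the eigenfunction it provides. By (2.6),

$$\lambda\langle\phi,\psi\rangle=\mathcal E(\phi,\psi)=\mathcal E(\phi-Q_{I'}\phi,\psi)=\lambda^{I'}\langle\phi-Q_{I'}\phi,\psi\rangle.$$

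By (4.8), $\phi$ is within $C\omega$ in $L^2$ of a function bounded by one. Hence (4.2) and (4.9) give

$$\langle\phi,\psi\rangle=\int_{A_x}\phi\,d\mu+\mathcal O^*(\eta m_x)=(1+\mathcal O^*(\eta))\,m_x.$$

Also $\|\psi\|_1=(1+\mathcal O^*(\eta))m_x$ and $|Q_{I'}\phi|\le\sup_{B_{I'}}|\phi|$. Consequently

$$\big|\lambda/\lambda^{I'}-1\big|\le2\sup_{B_{I'}}|\phi|.\tag{4.14}$$

For $I'=I$, this and (4.12) prove (1.10). $\square$

**5. Distribution of metastable transition times.**

5.1. *The exponential law.* After time $s$ only the principal eigenfunction contributes. Earlier times are handled by monotonicity.

PROOF OF THEOREM 1.2. Take $\psi$ from Proposition 4.1. For $t\ge s$, (3.2) gives

$$\mathbb P_x[\tau_I>t]=P_t^I1(x)=e^{-\lambda^It}\,\psi(x)\frac{\langle\psi,1\rangle}{\|\psi\|_2^2}+\mathcal O(\omega e^{-\gamma t/2}).$$

Since $\lambda^I\le\gamma/2$, (4.2) and (4.3) yield (1.8) for these $t$. For $t\le s$ we have $e^{-\lambda^It}=1+\mathcal O^*(\eta)$ and

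$$1\ge\mathbb P_x[\tau_I>t]\ge\mathbb P_x[\tau_I>s]=1-\mathcal O^*(\eta).$$

So (1.8) holds for all $t$. Integrating it and using (4.4) gives (1.7). $\square$

PROOF OF THEOREM 1.4. Put $I\equiv\mathcal M_{k-1}$, $M\equiv\mathcal M(x)$ and $I'\equiv I\cup M$. Let $\psi$ and $A$ be given by Proposition 4.1 for $x$ and $I$. By (4.1) and Lemma 4.2, $\min_AF=F(x)$.

If $y\in I'\setminus I$, then $F(y)\le F(x)-\rho$. Hence (2.8) and (4.2) give

$$\sup_{B_y}|\psi|\lesssim e^{F(y)/\varepsilon}\|\psi\|_1\lesssim e^{-\rho/\varepsilon}.$$

By (4.3) and (1.11), the same bound holds for $\phi_k$ on $B_y$. Together with (4.12) and (4.14), this shows that

$$\lambda_k=(1+\mathcal O^*(e^{-\rho/\varepsilon}))\,\lambda^{I'}.\tag{5.1}$$

For $k=1$ this is trivial, since $I'=\varnothing$. Theorem 1.2 applies to $x$ and $I'$ with error at most $\eta_k$, by Lemma 4.2 and (4.13). If $I\subset M$, then $\tau(x)=\tau_{I'}$ and all assertions follow.

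Otherwise put $f(z)\equiv\mathbb P_z[X_{\tau_{I'}}\in B_{I\setminus M}]$. Then $f$ is at most the sum of $h_{x_j,\mathcal M_{j-1}}$ over $x_j\in I\setminus M$. By (2.1) and Proposition 4.1, each summand has $L^1$-norm $\lesssim e^{-F(x_j)/\varepsilon}$. Since $F(x_j)\ge F(x)+\rho$, we obtain, using (2.8) for the second bound,

$$\|f\|_1\lesssim e^{-(F(x)+\rho)/\varepsilon},\qquad\mathbb P_x[\tau(x)\ne\tau_{I'}]=f(x)\lesssim e^{-\rho/\varepsilon}.\tag{5.2}$$

It remains to compare the means. The function

$$v(z)\equiv\mathbb E_z[\tau_M-\tau_{I'}]=\big((L^M)^{-1}1-(L^{I'})^{-1}1\big)(z)$$

is nonnegative, belongs to $V_M$, and satisfies $Lv=0$ in $U_x$. With $h\equiv h_{x,M}$, (2.6) gives

$$\mathcal E(v,h)=\langle1,h\rangle-\langle1,h-Q_{I'}h\rangle=\langle1,Q_{I'}h\rangle\le\|f\|_1.$$

By (2.9), (2.7), (2.15) and (4.7),

$$v(x)\le\frac{C\|f\|_1}{\operatorname{cap}(x,M)}\lesssim e^{(D_k-\rho)/\varepsilon}\lesssim\frac{e^{-\rho/\varepsilon}}{\lambda_k}.$$

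Combining this with (5.1), (5.2) and Theorem 1.2 for $I'$ proves (1.12). $\square$

5.2. *Comparison with the statements in* [8]. The following remarks translate between the two formulations. They are not used in the proofs above.

REMARK 5.1 (Time scales). For nonempty $I\ne\mathcal M$, (2.4) and (2.15) give

$$T_I\equiv\max_{y\in\mathcal M\setminus I}T_{y,I}\asymp e^{D(I)/\varepsilon}.$$

In [8], $T_{\mathcal M}$ is by convention a power of $\varepsilon$. Thus $\eta\asymp T_{I\cup x}/T_I$, and Theorem 1.2 gives Theorems 1.3 and 5.2 of [8]. The hypothesis of the former is printed as $T_I\ge e^{-\rho/\varepsilon}T_{I\cup x}$, which would allow arbitrarily large $\rho$. Formula (4.5) of [8] shows that $e^{\rho/\varepsilon}$ is meant.

REMARK 5.2 (Genericity). The parameter of [8], which we call $\rho_{\rm E}$, is defined by letting $e^{\rho_{\rm E}/\varepsilon}$ be the least of the ratios $T_{x,I\setminus x}/T_{y,I\setminus y}\ge1$ with $x\ne y$. It is assumed there that $\rho_{\rm E}>N\varepsilon\log(1/\varepsilon)$ for a large $N$.

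Under this assumption, three distinct minima cannot satisfy $\hat F(x,y)<\hat F(x,w)$. Otherwise $A_{x,\{w\}}=A_{y,\{w\}}$, and $T_{x,\{w\}}\asymp T_{y,\{w\}}$ by (2.15). So all communication heights between distinct minima coincide. It follows that $\mathcal M_{k-1}=\mathcal M(x_k)$ for all $k$, that $\rho=\min_{x\neq y}|F(x)-F(y)|$, and that

$$T_{x,\{y\}}/T_{y,\{x\}}\asymp e^{(F(y)-F(x))/\varepsilon}.$$

Hence $\rho>0$ and $e^{-\rho/\varepsilon}\lesssim e^{-\rho_{\rm E}/\varepsilon}$. Theorems 1.3 and 1.4 therefore give Theorems 1.5 and 1.4 of [8], subject to Remark 5.3.

Formula (4.48) of [8] suggests a less restrictive reading, in which $T_{x,I}$ is replaced by $e^{(\hat F(x,I)-F(x))/\varepsilon}$ in the definition of $\rho_{\rm E}$. This is covered too. The choice $I=\{x,y\}$ gives $|F(x)-F(y)|\ge\rho_{\rm E}$. For $2\le k<n$ and $I=\mathcal M_{k-1}$, Lemma 4.2 gives

$$D_{k+1}\le\hat F(x_{k+1},I)-F(x_{k+1})\le\hat F(x_k,I)-F(x_k)=D_k,$$

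so $D_k-D_{k+1}\ge\rho_{\rm E}$. Since also $D_1-D_2\ge F(x_2)-F(x_1)$, we get $\rho\ge\rho_{\rm E}$.

Under this reading, however, the condition $\mathcal M_{k-1}\subset\mathcal M(x)$ in the last part of Theorem 1.4 can fail, and it cannot be omitted. If some $x_j$ with $j<k$ is higher than $x=x_k$, then Lemma 2.1 for $A_{x_j,\mathcal M(x_j)}$ gives $\lambda^{\mathcal M(x)}\lesssim e^{-D_j/\varepsilon}$. This is exponentially smaller than $\lambda_k$. Accordingly, Theorem 4.6 of [8] uses the set $\mathcal M_{k-1}$, as (1.10) does. The coefficients $T_x/T_{y,x}$ in its eigenfunction estimate correspond to our $\beta_y$.

REMARK 5.3 (The shallowest minimum). For $k<n$ all our errors are $\mathcal O^*(e^{-\rho/\varepsilon})$, and for (1.10) this is also true when $k=n$. The error $\eta_n=e^{-D_n/\varepsilon}$ in (1.11) and (1.13) appears in Theorems 4.6 and 5.2 of [8], but not in its introduction. It is necessary.

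Indeed, let $n\ge2$ and $x\equiv x_n$, so that $\lambda_n\asymp\eta_n$. If $\sigma$ is the exit time from $B_x$, Dynkin's formula gives

$$\phi_n(x)-\mathbb E_x[\phi_n(X_\sigma)]=\lambda_n\,\mathbb E_x\int_0^\sigma\phi_n(X_t)\,dt\gtrsim\eta_n,$$

although $h_{x,\mathcal M_{n-1}}=1$ on $B_x$. Likewise, a Gaussian tail bound gives $\mathbb P_x[\tau(x)\le\varepsilon]\le Ce^{-1/(C\varepsilon^2)}$, whereas $1-e^{-\lambda_n\varepsilon}\asymp\eta_n$. So $\eta_n$ cannot be replaced by $e^{-\rho/\varepsilon}$ when $D_n<\rho$. This happens for a sufficiently asymmetric double well.

## REFERENCES

[1] ARONSON, D. G. and SERRIN, J. (1967). Local behavior of solutions of quasilinear parabolic equations. *Arch. Rational Mech. Anal.* **25** 81–122.

[2] BIANCHI, A. and GAUDILLIÈRE, A. (2016). Metastable states, quasi-stationary distributions and soft measures. *Stochastic Process. Appl.* **126** 1622–1680.

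[3] BOVIER, A., ECKHOFF, M., GAYRARD, V. and KLEIN, M. (2002). Metastability and low lying spectra in reversible Markov chains. *Comm. Math. Phys.* **228** 219–255.

[4] BOVIER, A., ECKHOFF, M., GAYRARD, V. and KLEIN, M. (2004). Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times. *J. Eur. Math. Soc.* **6** 399–424.

[5] BOVIER, A., GAYRARD, V. and KLEIN, M. (2005). Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues. *J. Eur. Math. Soc.* **7** 69–99.

[6] BOVIER, A. and DEN HOLLANDER, F. (2015). *Metastability: A Potential-Theoretic Approach*. Springer, Cham.

[7] DAVIES, E. B. (1982). Metastable states of symmetric Markov semigroups I, II. *Proc. London Math. Soc.* **45** 133–150; *J. London Math. Soc.* **26** 541–556.

[8] ECKHOFF, M. (2005). Precise asymptotics of small eigenvalues of reversible diffusions in the metastable regime. *Ann. Probab.* **33** 244–299. arXiv:math/0503600.

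[9] FUKUSHIMA, M., OSHIMA, Y. and TAKEDA, M. (2011). *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. de Gruyter, Berlin.

[10] GILBARG, D. and TRUDINGER, N. S. (1983). *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, Berlin.

[11] HELFFER, B., KLEIN, M. and NIER, F. (2004). Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach. *Mat. Contemp.* **26** 41–85.

[12] HOLLEY, R. A., KUSUOKA, S. and STROOCK, D. W. (1989). Asymptotics of the spectral gap with applications to the theory of simulated annealing. *J. Funct. Anal.* **83** 333–347.

[13] LE PEUTREC, D., MICHEL, L. and NECTOUX, B. (2023). Exit time and principal eigenvalue of non-reversible elliptic diffusions. arXiv:2303.06971.

[14] MATHIEU, P. (1995). Spectra, exit times and long time asymptotics in the zero-white-noise limit. *Stochastics Stochastics Rep.* **55** 1–20.

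[15] MENZ, G. and SCHLICHTING, A. (2014). Poincaré and logarithmic Sobolev inequalities by decomposition of the energy landscape. *Ann. Probab.* **42** 1809–1884.

[16] MICHEL, L. (2017). About small eigenvalues of Witten Laplacian. arXiv:1702.01837.

[17] MICLO, L. (1995). Comportement de spectres d'opérateurs de Schrödinger à basse température. *Bull. Sci. Math.* **119** 529–553.

[18] SCHLICHTING, A. and SLOWIK, M. (2019). Poincaré and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities. *Ann. Appl. Probab.* **29** 3438–3488.

[19] WANG, Y. and ZHU, L. (2026). An Eyring–Kramers formula for singular wells. arXiv:2611.14603.
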